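# Linear equations in Piatetski-Shapiro sequences: classification, asymptotics and systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{PS}(\alpha)=\{\lfloor n^\alpha\rfloor:n\in\mathbb N\}$. For every $1<\alpha<2$ we determine exactly which linear equations with rational coefficients have infinitely many solutions in $\mathrm{PS}(\alpha)$. For $y=ax+b$, and for systems of $k$ such equations, we find a necessary and sufficient Diophantine condition for the expected asymptotic count of solutions, and we show that the almost-everywhere threshold is $1+1/k$. We also show that $x+y=z$ has infinitely many solutions for almost every $\alpha<7/3$.

## 1. Introduction

Throughout, $\alpha>1$ is not an integer. An equation or system is *solvable* in a set if it has infinitely many solutions there. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, $|\mathbf x|$ for the maximum norm, and $e(x)=e^{2\pi ix}$. Powers and floors of vectors are taken coordinatewise. Dimension means Hausdorff dimension.

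Call $y=ax+b$ *admissible* if $a\notin\{0,1\}$ and the equation is solvable in $\mathbb N$. Then $a,b\in\mathbb Q$ and $a>0$. The case $a=1$ is trivial, because the gaps of $\mathrm{PS}(\alpha)$ tend to infinity.

### Previous results

- Glasscock [G1] proved that an admissible equation is unsolvable in $\mathrm{PS}(\alpha)$ for almost every $\alpha>2$. He proved it solvable for almost every $\alpha<2$ if $0\le b<a$, and removed this restriction on $b$ in [G2].
- Saito [S1] proved, for $0\le b<a$, solvability for every $\alpha<2$. For these $b$ he also showed that the exponents in $(s,t)\subset(2,\infty)$ giving solvability form a set of dimension $2/s$. Exchanging $x$ and $y$ extends his results to $-1<b<a$.
- In more variables, solvability for every $\alpha<2$ was known for translation-invariant equations and $x+y=z$ [FW], for some equations $ax+by=cz$ [S1], and for partition regular equations in at least five variables [CCH]. Systems of finite complexity are treated in [SS], even in primes, for $\alpha$ near $1$. The systems (1) below do not have finite complexity.
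- Saito [S2] proved that $x+y=z$ is unsolvable for almost every $\alpha>3$. So its almost-everywhere threshold, if it exists, lies in $[2,3]$. He conjectures that it equals $3$.

Glasscock also asked for the asymptotic number of solutions [G1, Question 3], and suggested that $y=2x,\ z=3x$ is solvable for almost every $\alpha<3/2$ [G1, §5(iv)]. To my knowledge both problems were open.

### New results

For irrational $\theta$, let $\mu^\pm(\theta)$ be the supremum of those $\mu$ for which $0<\pm(p/q-\theta)<q^{-\mu}$ has infinitely many solutions. Continued fractions give $\mu^\pm(\theta)\ge2$. Put $\mu(\theta)=\max(\mu^+(\theta),\mu^-(\theta))$.

**Theorem 1.** *Let $y=ax+b$ be admissible and let $\theta=a^{1/\alpha}$.*

*(a) For every $1<\alpha<2$, the equation is solvable in $\mathrm{PS}(\alpha)$ if and only if $\theta$ is irrational or $-1<b<a$.*

*(b) Let $\alpha>1$. If $\theta$ is rational, the equation is solvable if and only if $-1<b<a$. If $\theta$ is irrational, it is solvable when $\alpha<\mu^*$ and unsolvable when $\alpha>\mu^*$, where*
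$$\mu^*=\begin{cases}\mu^+(\theta),& b\ge a,\\ \mu(\theta),&-1<b<a,\\ \mu^-(\theta),& b\le-1.\end{cases}$$

*(c) For $2\le s<t$, the set of $\alpha\in(s,t)$ for which the equation is solvable has dimension $2/s$. So does the set of $\alpha\in(s,t)$ for which every admissible equation is solvable.*

Thus, for $b\notin(-1,a)$, the exceptional set of [G2] in $(1,2)$ is an explicit countable dense set. For example, $y=8x+8$ is unsolvable in $\mathrm{PS}(3/2)$. By Roth's theorem, (b) also decides every rational $\alpha>2$.

Next, let $a_1,\dots,a_k$ be distinct positive rationals different from $1$, and suppose that
$$y_i=a_ix+b_i\qquad(1\le i\le k)\tag{1}$$
is solvable in $\mathbb N$. Let $R(N)$ count the $n\le N$ with $a_i\lfloor n^\alpha\rfloor+b_i\in\mathrm{PS}(\alpha)$ for all $i$. Let $D$ be the least common denominator of the $a_i$. Put $\theta_i=a_i^{1/\alpha}$ and, for $\alpha<1+1/k$,
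$$\sigma=1-k(\alpha-1),\qquad C=\frac{(a_1\cdots a_k)^{1/\alpha-1}}{D\,\alpha^k\,\sigma}.$$
Call $\alpha$ *independent* if $1,\theta_1,\dots,\theta_k$ are linearly independent over $\mathbb Q$. All but countably many $\alpha$ are independent.

**Theorem 2.** *(a) Let $\alpha<1+1/k$ be independent. Then $R(N)\sim CN^\sigma$ if and only if*
$$|\mathbf h|^{1/(\alpha-1)}\|\mathbf h\cdot\boldsymbol\theta\|\to\infty\qquad(\mathbf h\in\mathbb Z^k,\ |\mathbf h|\to\infty).\tag{2}$$

*(b) The following holds for almost every $\alpha$, and for every independent rational $\alpha$. If $\alpha<1+1/k$, then $R(N)=CN^\sigma+O(N^{\sigma-c})$ for some $c>0$. If $\alpha>1+1/k$, then $R(N)$ is bounded.*

*(c) If $k=1$, $\alpha<2$ and $\theta_1$ is irrational, then $\limsup R(N)/N^{2-\alpha}\ge C$.*

The case $k=1$ answers Glasscock's Question 3, since his counting function equals $R(N\min(1,1/\theta_1))+O(1)$.

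**Theorem 3.** *(a) Let $1<\alpha<2$. Take a linear equation in at least three variables, with nonzero integer coefficients and any constant term. If it is solvable in $\mathbb N$, then it is solvable in $\mathrm{PS}(\alpha)$, with the variables pairwise distinct and all tending to infinity.*

*(b) Let $1<\alpha<1+1/k$. Every system of $k$ homogeneous linear equations with integer coefficients that has a solution in $\mathbb N$ is solvable in $\mathrm{PS}(\alpha)$.*

Theorems 1(a) and 3(a) complete the classification of single equations for $\alpha<2$. By Theorem 2(b), the bound $1+1/k$ is sharp. In particular, $y=2x,\ z=3x$ is solvable for every $\alpha<3/2$ and for almost no $\alpha>3/2$.

**Theorem 4.** *The equation $x+y=z$ is solvable in $\mathrm{PS}(\alpha)$ for every $2<\alpha<(8+\sqrt{43})/7=2.0796\ldots$, and for almost every $2<\alpha<7/3$.*

This narrows the interval for the threshold from $[2,3]$ to $[7/3,3]$. We do not prove Saito's conjecture, and we do not decide the borderline case $\alpha=\mu^*>2$ of Theorem 1(b).

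Multiplying an approximate solution by an integer to adjust fractional parts is an idea from [MS, S1]. In Lemma 5 we also use the multiplier to enlarge a small error of known sign to a prescribed size. Theorem 2 uses a different device, averaging along a short lattice vector.

## 2. Quoted results

**(Q1)** (Heath-Brown [HB, Theorem 1].) Let $\ell\ge3$. If $f$ is real and $C^\ell$ on an interval $I$ of length $K\ge2$, and $|f^{(\ell)}|\asymp\lambda$ there, then
$$\sum_{j\in I}e(f(j))\ll_{\ell,\varepsilon}K^{1+\varepsilon}\Big(\lambda^{\frac1{\ell(\ell-1)}}+K^{-\frac1{\ell(\ell-1)}}+(\lambda K^\ell)^{-\frac2{\ell^2(\ell-1)}}\Big).$$
We combine this with Weyl's criterion or with the Erdős–Turán inequality. The latter bounds the discrepancy of $x_1,\dots,x_K$ modulo $1$ by $O\big(H^{-1}+\sum_{h\le H}(hK)^{-1}|\sum_je(hx_j)|\big)$.

**(Q2)** Call $\boldsymbol\theta\in\mathbb R^k$ *extremal* if, for each $\varepsilon>0$,
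$$\|\mathbf h\cdot\boldsymbol\theta\|\gg|\mathbf h|^{-k-\varepsilon}\quad(\mathbf h\in\mathbb Z^k\setminus\{0\}),\qquad\max_i\|n\theta_i\|\gg n^{-1/k-\varepsilon}\quad(n\in\mathbb N).$$
The two conditions are equivalent by Khintchine's transference principle. If $1,f_1,\dots,f_k$ are linearly independent analytic functions on an interval, then $(f_i(x))_i$ is extremal for almost every $x$ [KM]. A real algebraic vector with $1,\theta_1,\dots,\theta_k$ independent over $\mathbb Q$ is extremal [Sch].

**(Q3)** For a lattice in $\mathbb R^d$, the covering radius times the length of the shortest nonzero dual vector is $O_d(1)$ (see [B]).

**(Q4)** (Jarník–Besicovitch.) For $s\ge2$, the set $\{\theta:\mu(\theta)\ge s\}$ has dimension $2/s$.

**(Q5)** Falconer's class $\mathcal G^\kappa$ of subsets of $\mathbb R$, $0<\kappa\le1$, is closed under countable intersections and bi-Lipschitz homeomorphisms of $\mathbb R$. Its members have dimension at least $\kappa$ in every open interval [F]. Let $B(x_i,r_i)$ be open intervals with bounded radii such that, for each $M$, only finitely many have $|x_i|<M$ and $r_i>1/M$. If $\limsup B(x_i,r_i^\kappa)$ has full measure, then $\limsup B(x_i,r_i)\in\mathcal G^\kappa$ [D].

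## 3. A dilation lemma

Consider a system $\mathbf y=L(\mathbf x)+\mathbf b$, where $L$ is a rational $k\times d$ matrix. Suppose it has an integer solution with $\mathbf x=\mathbf r$, and let $D$ be the least common denominator of the entries of $L$.

Call $(\mathbf n,\mathbf m)\in\mathbb N^d\times\mathbb N^k$ *good* if $(\lfloor\mathbf n^\alpha\rfloor,\lfloor\mathbf m^\alpha\rfloor)$ solves the system. Define the *defect*
$$z(\mathbf n,\mathbf m)=\mathbf m^\alpha-L(\mathbf n^\alpha)\in\mathbb R^k.$$
The pair is good if, for some $\mathbf t\in[0,1)^d$,
$$\mathbf n^\alpha\in\mathbf r+\mathbf t+D\mathbb Z^d\quad\text{and}\quad z+L(\mathbf t)-\mathbf b\in[0,1)^k.\tag{3}$$
Indeed, $\mathbf y=L(\lfloor\mathbf n^\alpha\rfloor)+\mathbf b$ is then integral, and $\mathbf m^\alpha-\mathbf y=z+L(\mathbf t)-\mathbf b$.

For the system (1), condition (3) is also necessary, because all $a_ix+b_i$ are integers only if $x\equiv r\pmod D$. Hence good pairs for (1) satisfy
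$$b_i-a_i<z_i<b_i+1,\qquad|m_i-\theta_in|\ll n^{1-\alpha}.\tag{4}$$
The second bound follows from the first, since $|m^\alpha-w^\alpha|\ge|m-w|w^{\alpha-1}$ for $m,w>0$.

In general, define the nonempty open set
$$Z=\{z\in\mathbb R^k:\ z+L(\mathbf t)-\mathbf b\in(0,1)^k\text{ for some }\mathbf t\in(0,1)^d\}.$$

**Lemma 5.** *Suppose that a sequence of pairs $(\mathbf q,\mathbf p)\in\mathbb N^d\times\mathbb N^k$, with defects $z$, satisfies:*

1. *$|z|\le|\mathbf q|^{-\varepsilon}$ for a fixed $\varepsilon>0$;*
2. *$|\mathbf g\cdot\mathbf q^\alpha|\to\infty$ for every nonzero $\mathbf g\in\mathbb Z^d$;*
3. *either $0\in Z$, or $k=1$ and there is a fixed $z^*\in Z$ with $zz^*>0$ throughout the sequence.*

*Then every sufficiently late pair has a good multiple $(j\mathbf q,j\mathbf p)$, $j\in\mathbb N$. In particular, the system is solvable in $\mathrm{PS}(\alpha)$.*

*Proof.* If $0\in Z$, put $z^*=0$ and $K=|\mathbf q|^{\varepsilon/(2\alpha)}$. Otherwise put $K=(z^*/z)^{1/\alpha}$. In both cases $K\gg|\mathbf q|^{\varepsilon/(2\alpha)}\to\infty$.

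Choose a neighbourhood $V$ of $z^*$ and a nonempty open box $T\subset(0,1)^d$ with $V+L(T)-\mathbf b\subset(0,1)^k$. The defect of $(j\mathbf q,j\mathbf p)$ is $j^\alpha z$. For a small fixed $\eta>0$ and all late pairs, it lies in $V$ whenever $K<j\le(1+\eta)K$. By (3), it now suffices to show that the points $j^\alpha\mathbf q^\alpha/D$, with $j$ in this range, become equidistributed modulo $\mathbb Z^d$.

Fix $\mathbf g\ne0$ and put $\xi=\mathbf g\cdot\mathbf q^\alpha/D$. Eventually $1\le|\xi|\le K^A$, with $A$ fixed. Choose the integer $\ell$ with
$$K^{-2}<\lambda:=|\xi|K^{\alpha-\ell}\le K^{-1}.$$
Then $3\le\ell<A+\alpha+2$. As $\alpha\notin\mathbb Z$, the $\ell$-th derivative of $\xi x^\alpha$ has size $\asymp\lambda$ on our range. Also $\lambda K^\ell>K$. So (Q1) gives $\sum_je(\xi j^\alpha)=o(K)$, and Weyl's criterion applies. ∎

## 4. Proof of Theorem 1

Here $Z=(b-a,b+1)$, and the defect of $(q,p)$ has the sign of $p/q-\theta$. Part (a) follows from (b), since $\mu^*\ge2$.

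**Part (b).** Let $\theta$ be rational. If $-1<b<a$, then $0\in Z$, and Lemma 5 applies to the pairs with $p=\theta q$. Conversely, (4) forces every large good pair to have $m=\theta n$. Then $z=0$, and (4) gives $-1<b<a$.

Let $\theta$ be irrational. If $\alpha<\nu<\mu^*$, there are infinitely many $(q,p)$ with $|p/q-\theta|<q^{-\nu}$. We may require $p/q>\theta$ if $b\ge a$, and $p/q<\theta$ if $b\le-1$. The defects are $O(q^{\alpha-\nu})$, and they have the sign of the elements of $Z$ when $0\notin Z$. So Lemma 5 gives solvability.

Conversely, by (4), good pairs satisfy $|m/n-\theta|\ll n^{-\alpha}$, with $m/n>\theta$ if $b\ge a$ and $m/n<\theta$ if $b\le-1$. So solvability implies $\mu^*\ge\alpha$.

**Part (c).** The map $\alpha\mapsto a^{1/\alpha}$ on $[s,t]$ extends to a bi-Lipschitz homeomorphism $\phi_a$ of $\mathbb R$. The upper bounds therefore follow from (b) and (Q4).

For the lower bounds, fix $\nu\in(s,t)$ and put
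$$W^\pm=\limsup_{(p,q)\in\mathbb Z\times\mathbb N}B(p/q\mp q^{-\nu},\,q^{-\nu}).$$
Each $\theta\in W^\pm$ is irrational and has $\mu^\pm(\theta)\ge\nu$. If the radii are enlarged to $q^{-2}$, these intervals contain $B(p/q,q^{-2}/2)$ for large $q$. By Hurwitz's theorem, the enlarged limsup set contains every irrational. So $W^\pm\in\mathcal G^{2/\nu}$ by (Q5).

It follows that $\bigcap_a\phi_a^{-1}(W^+\cap W^-)$, taken over positive rationals $a\ne1$, has dimension at least $2/\nu$ in $(s,\nu)$. By (b), every admissible equation is solvable at each non-integral point of this set in $(s,\nu)$. Let $\nu\downarrow s$. ∎

## 5. Proof of Theorem 2

Assume $\alpha<1+1/k$ unless stated otherwise. Implied constants may depend on $\alpha$ and the system. The letter $c$ denotes a small positive constant.

For real $N\ge1$, map $P=(n,\mathbf m)\in\mathbb Z^{k+1}$ to
$$(s,\mathbf u)=\big(n/N,\ N^{\alpha-1}(\mathbf m-n\boldsymbol\theta)\big).$$
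The image is a lattice $\Lambda_N$ of covolume $N^{-\sigma}$. Its dual consists of the vectors $(N(h_0+\mathbf h\cdot\boldsymbol\theta),N^{1-\alpha}\mathbf h)$ with $(h_0,\mathbf h)\in\mathbb Z^{k+1}$. So the shortest nonzero dual vector has norm
$$\Delta(N)=\min\Big(N,\ \min_{\mathbf h\ne0}\max\big(N\|\mathbf h\cdot\boldsymbol\theta\|,\ N^{1-\alpha}|\mathbf h|\big)\Big).$$

By (Q3), the Voronoi cells of $\Lambda_N$ have diameter $O(1/\Delta(N))$. Suppose $\Delta(N)\ge1$. Let $\mathcal B$ be a box in a fixed bounded region, and let $\Phi$ have bounded supremum and Lipschitz norms on $\mathcal B$. Then
$$\sum_{\Lambda_N\cap\mathcal B}\Phi=N^\sigma\Big(\int_{\mathcal B}\Phi+O(1/\Delta(N))\Big).\tag{5}$$
To see this, compare sum and integral on each cell inside $\mathcal B$. The cells meeting $\partial\mathcal B$ have total volume $O(1/\Delta(N))$.

Put $\delta=\sigma/(8k+16)$ and $\eta=\delta\sigma/(k+2)$.

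**Proposition 6.** *If $N$ is large, $\Delta(N)\ge1$ and $\Delta(N^{1-\delta})\ge1$, then*
$$R(N)-R(N/2)=N^\sigma\Big(C(1-2^{-\sigma})+O\big(\Delta(N)^{-1}+N^{-c}\big)\Big).$$

*Proof. Step 1: a short vector.* We claim that some $v=(q,\mathbf p)\in\mathbb Z^{k+1}$ satisfies
$$N^{1-\delta}<q\le N^{1-\eta},\qquad|\mathbf p-q\boldsymbol\theta|\le N^{1-\alpha-\eta}.\tag{6}$$
By averaging, some translate of $[0,N^{-\eta}]^{k+1}$ contains at least $N^{\sigma-(k+1)\eta}$ points of $\Lambda_N$. Subtracting one of them gives equally many integer vectors with $|q|\le N^{1-\eta}$ and $|\mathbf p-q\boldsymbol\theta|\le N^{1-\alpha-\eta}$.

Those with $|q|\le M:=N^{1-\delta}$ give points of $\Lambda_M$ in $[-1,1]^{k+1}$. By (5), there are only $O(M^\sigma)=O(N^{\sigma-(k+2)\eta})$ of them. So some vector has $|q|>M$. Changing its sign if necessary gives (6).

*Step 2: equidistribution along $v$.* Put $K=\lfloor N^{\eta/2}\rfloor$. We claim that, uniformly for $N/4\le n\le2N$,
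$$\big((n+jq)^\alpha/D\big)_{1\le j\le K}\text{ has discrepancy }O(N^{-c})\text{ modulo }1.\tag{7}$$
Let $\ell$ be the least integer with $\lambda:=N^\alpha(q/N)^\ell\le N^{-2\delta}$. By (6),
$$\lambda>N^{-3\delta},\qquad \alpha/\delta+2\le\ell\le(\alpha+2\delta)/\eta+1.$$
Hence $K^\ell\gg N^{\eta/(2\delta)}=N^{4\delta}$. For $1\le h\le N^\delta$, the $\ell$-th derivative of $x\mapsto h(n+xq)^\alpha/D$ has size $\asymp h\lambda$ on $[0,K]$. Moreover $h\lambda\le N^{-\delta}$ and $h\lambda K^\ell\gg N^\delta$. So (Q1) bounds the exponential sum by $O(KN^{-c})$, and Erdős–Turán gives (7).

*Step 3: averaging.* For $z\in\mathbb R^k$ let
$$I(z)=[0,1)\cap\bigcap_{i=1}^k\Big[\frac{b_i-z_i}{a_i},\frac{b_i+1-z_i}{a_i}\Big),$$
and let $w(z)$ be its length. The function $w$ is Lipschitz and compactly supported, and $\int w=1$ by Fubini's theorem. By (3), $P$ is good exactly when $n^\alpha-r\in I(z(P))+D\mathbb Z$.

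For $s\asymp1$ and bounded $\mathbf u$, Taylor's formula gives
$$z(P)=\zeta(s,\mathbf u)+O(N^{-\alpha}),\qquad\zeta_i(s,\mathbf u)=\alpha(\theta_is)^{\alpha-1}u_i.$$

Let $\chi$ be the indicator function of the good $P$ with $N/2<n\le N$. Fix $B$ so large that $|\mathbf u|\le B$ whenever $\chi(P)=1$, and also whenever $1/2\le s\le1$ and $w(\zeta(s,\mathbf u))\ne0$. Each $n$ occurs in at most one good pair, so
$$R(N)-R(N/2)=\sum_P\chi(P)=\sum_{P\in\mathbb Z^{k+1}}\frac1K\sum_{j=1}^K\chi(P+jv).$$

Adding $jv$ moves $(s,\mathbf u)$ by at most $N^{-\eta/2}$. So only points with $(s,\mathbf u)\in[1/4,2]\times[-B-1,B+1]^k$ contribute. By (5) there are $O(N^\sigma)$ of them, and $O(N^\sigma(N^{-\eta/2}+\Delta(N)^{-1}))$ of these have $s$ within $N^{-\eta/2}$ of $1/2$ or $1$.

Consider any of the others. For $j\le K$ we have $z(P+jv)=\zeta(s,\mathbf u)+O(N^{-\eta/2})$. So all the intervals $I(z(P+jv))$ lie between an inner and an outer interval, independent of $j$, each of length $w(\zeta(s,\mathbf u))+O(N^{-\eta/2})$. By (7), the average over $j$ equals
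$$D^{-1}\mathbf 1_{(1/2,1]}(s)\,w(\zeta(s,\mathbf u))+O(N^{-c}).$$
Sum this using (5). The proposition follows from
$$\frac1D\int_{1/2}^1\int_{\mathbb R^k}w(\zeta(s,\mathbf u))\,d\mathbf u\,ds=\frac{\prod_i\theta_i^{1-\alpha}}{D\alpha^k}\int_{1/2}^1s^{\sigma-1}ds=C(1-2^{-\sigma}).\qquad∎$$

**Part (a), sufficiency.** Suppose $\Delta(N)\le B<N$. Then some $\mathbf h\ne0$ has $|\mathbf h|\le BN^{\alpha-1}$ and $\|\mathbf h\cdot\boldsymbol\theta\|\le B/N$. Hence $|\mathbf h|^{1/(\alpha-1)}\|\mathbf h\cdot\boldsymbol\theta\|\le B^{\alpha/(\alpha-1)}$.

By (2), $\mathbf h$ lies in a finite set depending on $B$. By independence, $\|\mathbf h\cdot\boldsymbol\theta\|>0$, so $N$ is bounded in terms of $B$. Thus $\Delta(N)\to\infty$. Summing Proposition 6 over $N,N/2,N/4,\dots$ gives $R(N)\sim CN^\sigma$.

**Part (a), necessity.** If (2) fails, there are a constant $B$ and infinitely many $\mathbf h$ with
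$$0<\gamma:=\|\mathbf h\cdot\boldsymbol\theta\|\le B|\mathbf h|^{-1/(\alpha-1)}.$$
By (4), there is a constant $A$ such that every $n$ counted by $R$ satisfies
$$\|n\gamma\|\le A|\mathbf h|n^{1-\alpha}\le A\big(B/(n\gamma)\big)^{\alpha-1}.$$
Fix $J\in\mathbb N$ with $A(B/J)^{\alpha-1}<1/4$. No such $n$ can have $n\gamma\in[J+\frac14,J+\frac34]$. Therefore $R((J+\frac14)/\gamma)=R((J+\frac34)/\gamma)$ for arbitrarily small $\gamma$. This is incompatible with $R(N)\sim CN^\sigma$.

**Part (b).** The functions $1,a_1^x,\dots,a_k^x$ are linearly independent. So by (Q2), $\boldsymbol\theta$ is extremal for almost every $\alpha$, and for every independent rational $\alpha$. For such $\alpha>1+1/k$, (4) allows only finitely many good pairs.

For such $\alpha<1+1/k$, choose $k<\omega<1/(\alpha-1)$. Then $\|\mathbf h\cdot\boldsymbol\theta\|\gg|\mathbf h|^{-\omega}$. So either $\Delta(N)=N$ or $\Delta(N)/N\gg(\Delta(N)N^{\alpha-1})^{-\omega}$. In both cases $\Delta(N)\gg N^c$. Summing Proposition 6 dyadically gives the stated error term.

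**Part (c).** Let $q$ be the denominator of a convergent of $\theta_1$, and put $N=q^{2/\alpha}$. We have $\|h\theta_1\|>1/(2q)$ for $0<|h|<q$. Hence $\Delta(N)\ge N^{\sigma/2}/2$.

Also $\Delta(M)\ge(M/N)\Delta(N)$ for $M\le N$, and $\delta<\sigma/2$. So for fixed $J$ and large $q$, Proposition 6 applies at $N,N/2,\dots,N/2^{J-1}$. It gives $R(N)\ge(C(1-2^{-J\sigma})+o(1))N^\sigma$. Let $q\to\infty$ and then $J\to\infty$. ∎

## 6. Proof of Theorem 3

Write the system as $\mathbf y=L(\mathbf x)+\mathbf b$.

- In (a), $k=1$, $d\ge2$, and $L(\mathbf x)=\sum a_jx_j$ with all $a_j\ne0$. Solvability in $\mathbb N$ forces some $a_j>0$.
- In (b), $\mathbf b=0$. Discarding redundant equations only enlarges the range of $\alpha$, so we may assume the rank is $k\ge1$. Scaling down a positive solution shows that $0\in Z$.

In both cases the cone $U=\{\mathbf x\in\mathbb R_{>0}^d:L(\mathbf x)\in\mathbb R_{>0}^k\}$ is open and nonempty. Fix $\mathbf x^*\in U$ with coordinates linearly independent over $\mathbb Q$. Put $F(\mathbf w)=L(\mathbf w^\alpha)^{1/\alpha}$, which is homogeneous of degree one.

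**Claim.** *Let $\mathbf c\in\mathbb N^d$, with the direction of $\mathbf c^\alpha$ sufficiently close to that of $\mathbf x^*$. There are pairs $(\mathbf q,\mathbf p)$ with $|\mathbf q|\to\infty$, $\mathbf q/|\mathbf q|\to\mathbf c/|\mathbf c|$ and*
$$|\mathbf p-F(\mathbf q)|\ll_{\mathbf c}|\mathbf q|^{-1/k}.$$
*In case (a), $p-F(\mathbf q)$ can be taken nonzero and of either prescribed sign.*

We first deduce the theorem. Put $\varepsilon=(1+1/k-\alpha)/2$. The pairs in the claim have defects $O_{\mathbf c}(|\mathbf q|^{-2\varepsilon})$, so eventually $|z|\le|\mathbf q|^{-\varepsilon}$. In case (a), prescribe the sign of some nonzero $z^*\in Z$.

Let the direction of $\mathbf c^\alpha$ tend to that of $\mathbf x^*$, and pick one sufficiently late pair for each $\mathbf c$. Then $\mathbf q^\alpha/|\mathbf q^\alpha|\to\mathbf x^*/|\mathbf x^*|$. Since $\mathbf g\cdot\mathbf x^*\ne0$ for integral $\mathbf g\ne0$, all hypotheses of Lemma 5 hold.

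The resulting solutions tend to infinity in the direction $(\mathbf x^*,L(\mathbf x^*))$. The coordinates of this vector are positive, and in case (a) they are pairwise distinct. This proves the theorem.

*Proof of the claim.* In (b), take $\mathbf q=n\mathbf c$ and apply Dirichlet's theorem to $F(\mathbf c)\in\mathbb R^k$. In (a), if $F(\mathbf c)$ is irrational, take $\mathbf q=n\mathbf c$ and use the convergents $p/n$ of $F(\mathbf c)$ of one parity.

It remains to treat (a) when $F(\mathbf c)$ is rational. After scaling $\mathbf c$, assume $F(\mathbf c)\in\mathbb N$. Put $\varphi(s)=F(\mathbf c+s\mathbf e_1)$. Direct calculation gives
$$\varphi''(0)=(\alpha-1)a_1c_1^{\alpha-2}F(\mathbf c)^{1-2\alpha}\sum_{j\ge2}a_jc_j^\alpha.$$
This is nonzero, because $\sum_{j\ge2}a_jx_j^*\ne0$.

For a large integer $v$, put $T_0=\lfloor|\varphi''(0)|v^2/12\rfloor$ and
$$G(T)=F(T\mathbf c+v\mathbf e_1)-TF(\mathbf c)=T\big(\varphi(v/T)-\varphi(0)\big).$$
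Uniformly on $[T_0,2T_0]$, as $v\to\infty$,
$$G'(T)=-\big(\tfrac12\varphi''(0)+o(1)\big)v^2/T^2.$$
So the values of $G$ at the integers of this interval are monotone, have steps $O(1/T_0)$, and span an interval of length $3+o(1)$.

Choose an integer $g$ in the interior of that interval. On each side of $g$ there is a value $G(T)\ne g$ within $O(1/T_0)$ of $g$. Take $\mathbf q=T\mathbf c+v\mathbf e_1$ and $p=TF(\mathbf c)+g$. Since $v/T\to0$, these pairs have the required properties. ∎

## 7. Proof of Theorem 4

Let $2<\alpha<3$ and put
$$\beta=\frac{\alpha}{\alpha-1},\qquad f_l=(2\alpha)^{1-\beta}l^\beta,$$
so that $2\alpha f_l^{\alpha-1}=l^\alpha$. It suffices to find $\rho>\beta(\alpha-2)$ such that
$$\|f_l\|<l^{-\rho}\quad\text{for infinitely many }l\in\mathbb N.\tag{8}$$

Indeed, let $m$ be the integer nearest to $f_l$. The pair $\mathbf q=(l,m-1)$, $p=m+1$ has defect
$$(m+1)^\alpha-(m-1)^\alpha-l^\alpha=2\alpha(m^{\alpha-1}-f_l^{\alpha-1})+O(m^{\alpha-3})\ll m^{\alpha-2-\rho/\beta}+m^{\alpha-3}.$$
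Both exponents are negative. Hypothesis 2 of Lemma 5 holds because $l\to\infty$ and $m/l\to\infty$. Finally $0\in Z=(-2,1)$. So Lemma 5 applies.

**Every $\alpha<(8+\sqrt{43})/7$.** Here $11/6<\beta<2$. Apply (Q1) on $X<l\le2X$ with $\ell=3$ and $\lambda=hX^{\beta-3}$. Then apply Erdős–Turán with $H=X^{(3-\beta)/7}$. The discrepancy of $(f_l)_{X<l\le2X}$ is
$$\ll H^{-1}+X^\varepsilon\big((HX^{\beta-3})^{1/6}+X^{-1/6}+X^{-\beta/9}\big)\ll X^{-(3-\beta)/7+\varepsilon}.$$
So (8) holds for every $\rho<(3-\beta)/7$. The inequality $\beta(\alpha-2)<(3-\beta)/7$ is equivalent to $7\alpha^2-16\alpha+3<0$, which holds in our range.

**Almost every $\alpha<7/3$.** Use $\beta\in(7/4,2)$ as the variable, and write $f_l=e^{g(\beta)}l^\beta$ with $g$ smooth. Since $\alpha-2<1/3$, countably many intervals $J=[\beta_0,\beta_1]$ cover this range, each admitting a $\rho$ with
$$\max_J\beta(\alpha-2)<\rho<\beta_0/3.$$
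Fix such $J$ and $\rho$. For a large integer $X$, put $\gamma=(2X)^{-\rho}$. Let $E_X$ be the set of $\beta\in J$ with $\|f_l\|\ge\gamma$ for all $X<l\le2X$. It suffices to show that the measure of $E_X$ tends to $0$. Then almost every $\beta$ lies outside infinitely many $E_X$, which gives (8).

We use the expansion
$$\gamma^{-1}\max(0,1-\|x\|/\gamma)=1+2\operatorname{Re}\sum_{h\ge1}w_he(hx),\qquad w_h=\Big(\frac{\sin\pi h\gamma}{\pi h\gamma}\Big)^2.$$
Here $\sum w_h\ll\gamma^{-1}$ and $\sum w_hh^{-1/2}\ll\gamma^{-1/2}$. Put
$$S(\beta)=\sum_{h\ge1}w_h\sum_{X<l\le2X}e(hf_l).$$
On $E_X$ we have $|S|\ge X/2$. So it suffices to prove $\int_J|S|^2=o(X^2)$.

Expanding the square leads to the integrals
$$\mathcal I=\int_Je(h_1f_{l_1}-h_2f_{l_2})\,d\beta.$$
Primes now denote derivatives in $\beta$. For large $X$, the function $f_l'=f_l(\log l+g')$ is increasing and $\gg X^{\beta_0}$. If $l_1=l_2$ and $h_1\ne h_2$, integration by parts therefore gives $\mathcal I\ll X^{-\beta_0}$.

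If $l_1\ne l_2$, put $\tau=|l_1-l_2|/X$ and $Q=h_1f_{l_1}'/(h_2f_{l_2}')$. Then
$$(\log Q)'=\log\frac{l_1}{l_2}\Big(1-\frac{g''}{(\log l_1+g')(\log l_2+g')}\Big).$$
So $Q$ is monotone and $|(\log Q)'|\gg\tau$. Let $\kappa=(h_2X^{\beta_0}\tau)^{-1/2}\le1$. The set where $|\log Q|<\kappa\tau$ is an interval of length $O(\kappa)$, possibly empty.

On each of the at most two remaining intervals, the reciprocal of the derivative of the phase is
$$\frac1{h_2f_{l_2}'}\cdot\frac1{Q-1}.$$
The two factors are monotone, of sizes $O(1/(h_2X^{\beta_0}))$ and $O(1/(\kappa\tau))$. So their product has supremum and total variation $O(\kappa)$. Integration by parts gives
$$\mathcal I\ll\kappa=(h_2X^{\beta_0}\tau)^{-1/2}.$$

Since $\sum_{l_1\ne l_2}\tau^{-1/2}\ll X^2$, adding the diagonal terms gives
$$\int_J|S|^2\ll X^{1+\rho}+X^{1-\beta_0+2\rho}+X^{2-\beta_0/2+3\rho/2}.$$
This is $o(X^2)$, because $\rho<\beta_0/3$. ∎
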